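\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{keyprop}{Key Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cond}{cond}

\title{A small exceptional set for sums of two almost twin primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that all but $O(N^{3/5})$ integers $m\le N$ with $m\equiv4\pmod 6$ are sums $p_1+p_2$ of two primes such that $p_1+2$ has at most two and $p_2+2$ at most three prime factors. The earlier bound, due to Grimmelt and Ter\"av\"ainen, was $O(N^{1-\delta})$ with a small unspecified $\delta>0$. If $p_2+2$ may have four prime factors, our exponent drops to $0.49$. The proof uses the recent zero-free half-plane for Dirichlet $L$-functions, a weighted sieve with switching, and a new mean square estimate on the minor arcs, obtained from the dispersion method and additive combinatorics.
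\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Introduction and proof methods}

\section{Introduction}

We ask how many integers fail to be a sum of two primes that are both close to being twin primes. Write $\PP$ for the primes and $\PP_k$ for the positive integers with at most $k$ prime factors, counted with multiplicity. Let $E(N,k_1,k_2)$ be the number of $m\le N$ with $m\equiv 4\pmod 6$ that have no representation
\[
m=p_1+p_2,\qquad p_i\in\PP,\quad p_i+2\in\PP_{k_i}.
\]
Primes $p$ with $p+2\in\PP_2$ are called Chen primes, after \cite{Chen}. Grimmelt and Ter\"av\"ainen \cite{GT1} proved that $E(N,2,3)\ll N^{1-\delta}$ for some $\delta>0$, and later \cite{GT2} that the same holds for $E(N,2,2)$. In both papers $\delta$ is very small and is not computed. We show that in the first result one can take $\delta=2/5$.

\begin{theorem}\label{T1}
We have $E(N,2,3)\ll N^{3/5}$.
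\end{theorem}

With one more prime factor the exponent falls below $1/2$.

\begin{theorem}\label{T2}
We have $E(N,2,4)\ll N^{49/100}$. For fixed $k\ge12$ and $\eps>0$ we have
\[
E(N,2,k)\ll N^{1/3+2/(k+1)+\eps}.
\]
\end{theorem}

Both theorems rely on the following result, which we take as an external input from the recent preprint \cite{OAI}:
\begin{equation}\label{QRH}
\text{no Dirichlet $L$-function has a zero with }\operatorname{Re}s>7/8.
\end{equation}
Any constant below $1$ in place of $7/8$ would give the same exponents. All other inputs are classical. We do not track the implied constants.

Before \cite{GT1}, savings of an arbitrary power of $\log N$ were known for $E(N,5,7)$ by Tolev \cite{Tol} and for $E(N,2,7)$ by Matom\"aki \cite{Mat}. The ternary problem with Chen primes was settled by Matom\"aki and Shao \cite{MS}.

With no condition on $p_i+2$, the first power saving is due to Montgomery and Vaughan \cite{MV}. Using \eqref{QRH}, Pintz and Alth\"ofer \cite{PA} obtained the exponent $7/12+\eps$ in that problem. Li and Liu \cite{LL} then reached the square root, which is what Hardy and Littlewood had deduced from the generalised Riemann hypothesis. Theorem~\ref{T2} goes below the square root with both primes restricted.

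\section{Proof methods and limitations}

\subsection{Using one summand only}
Suppose that $\cE\subset(N/2,N]$ consists of $N^\kappa$ exceptional integers. Let $g(n)$ be the proportion of $m\in\cE$ for which $m-n$ is a Chen prime. We sieve for a prime $p$ with $p+2\in\PP_3$ and $g(p)>0$.

Key Proposition~\ref{KP1} shows that the primes weighted by $g$ have level of distribution $\min\{\kappa/2,\kappa-1/3\}$ for factorable weights. This uses nothing about Chen primes and nothing about $\cE$ except its size. For $\kappa=3/5$ the level is $4/15$, and in the switched problem it is $3/10$. These levels suffice for Kuhn's weights with switching, a combination studied by Matom\"aki and Zuniga-Alterman \cite{MZ}.

The main term counts Chen primes $p$ for which $m-p$ and $m-p+2$ have no very small prime factor. It is large for every $m$, so the high level needed in Chen's sieve never has to be reached in the presence of $\cE$. The passage to a nonnegative pre-sieve model follows \cite{GT1,GT2}.

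\subsection{Discussion of the minor arcs}
A pointwise minor arc bound combined with Parseval's identity cannot give an exponent below $1/2$, and sieve weights make such bounds much weaker. We instead estimate the minor arcs in mean square against $|\wh{1_\cE}|^2$.

If this mean square is large, then the differences of elements of $\cE$ are approximate periods of a part of the sifted primes. The first step of the dispersion method, as in \cite{Mat,MS}, then produces new periods: if $adk$ is one, then so is $(a+td)dk$ for $t$ in a short range. Here $a$ is a type II variable and $d$ is a factor of the sieve modulus. A largest set of periods must be essentially closed under this operation. We show that this forces it to be an arithmetic progression, and we rule out progressions with Dirichlet characters. The use of many multiplicative relations between frequencies to force structure is in the spirit of Matom\"aki, Radziwi{\l}{\l} and Tao \cite{MRT}.

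\subsection{Limitations}
The natural goal would be the exponent $1/2+\eps$ for $E(N,2,3)$, or even for $E(N,2,2)$. We do not reach it. Our levels never exceed $\kappa/2$, while the sieve of \cite{MZ} needs $0.267$ for $\PP_3$ when its two levels are equal. Chen's sieve needs levels close to $1/2$, and we claim nothing new about $E(N,2,2)$. The further restriction to $\kappa-1/3$ comes from products of three variables of size $N^{1/3}$.

\section{Notation}

\subsection{Asymptotic notation}
Throughout, $N$ is large and $L=\log N$. The letters $c$ and $C$ denote positive constants that may change from line to line. We write $n\sim A$ for $A<n\le2A$. We write $X\lesssim Y$ or $Y\gtrsim X$ for $|X|\le N^{o(1)}Y$, uniformly in everything except the fixed constants.

Dirichlet convolution is denoted by $\star$ and additive convolution by $*$. We put $\wh f(\alpha)=\sum_nf(n)e(n\alpha)$, and $\|\alpha\|$ is the distance from $\alpha$ to $\Z$. We fix a smooth $w:\mathbb R\to[0,1]$ that is supported on $[1/10,9/10]$ and equals $1$ on $[1/5,4/5]$.

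\subsection{Major and minor arcs}
When writing $\alpha=\ell/q+\beta$ we assume $(\ell,q)=1$ and put $q^*=q(1+N|\beta|)$. Let $\fM(Q)$ be the set of $\alpha\in\mathbb R/\Z$ having such a representation with $q^*\le Q$, and let $\fm(Q)$ be its complement.

\subsection{Sieves}
Let $P=\exp(L^{1/3})$, and let $\rho$ be the indicator of the integers with no prime factor $\le P$. Put
\[
V=\prod_{p\le P}\Big(1-\frac1p\Big),\qquad \omega_\lambda(n)=\sum_{d\mid n}\lambda_d,\qquad \cV(\lambda)=\sum_d\frac{\lambda_d}{\varphi(d)}.
\]
When we sift by the primes up to $P$, in bounded dimension and with level $N^\eps$, the fundamental lemma \cite[Lemma 6.8]{FI} has relative error $O(P^{-100})$.

A sequence $\lambda$ is \emph{rough} if it is supported where $\rho=1$, and \emph{divisor-bounded} if $|\lambda_d|\le\tau(d)^C$. It is \emph{well-factorable of level $D$} if, whenever $D=D_1D_2$ with $D_i\ge1$, it is a convolution of two divisor-bounded sequences supported on $[1,D_1]$ and $[1,D_2]$.

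\begin{definition}[Factorable weights]
A sequence is \emph{$(\theta,v)$-factorable} if, for some $1\le Y\le N^{\min\{v,\theta\}}$, it is the convolution of a divisor-bounded sequence on $[1,Y]$ and a well-factorable sequence of level $N^\theta/Y$.
\end{definition}

\begin{definition}[Prime-like functions]
The function $\Lambda$ is \emph{prime-like of order $3$}, with density $\fd(x)=1$. Let $j\ge3$, let $I_1,\dots,I_j$ be fixed intervals with closures in $(0,1]$, and let $\pi_{I}$ be the indicator of the primes with $(\log p)/L\in I$. Then $L\,\pi_{I_1}\star\dots\star\pi_{I_j}$ is \emph{prime-like of order $j$}, with density
\[
\fd(x)=(h_1*\dots*h_j)\Big(\frac{\log x}{L}\Big),\qquad h_i(t)=\frac{1_{I_i}(t)}t.
\]
\end{definition}

In all cases $\fd$ is a bounded Lipschitz function of $(\log x)/L$.

\subsection{$L$-functions}
We use \eqref{QRH} through two standard consequences. Let $\xi\in\{1,\mu,\Lambda\}$, let $\chi$ be a character modulo $q$, and let $q,x,|t|\le N^C$. Perron's formula gives
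\begin{equation}\label{char}
\sum_{n\le x}\xi(n)\chi(n)n^{it}=c_{\xi,\chi}\frac{x^{1+it}}{1+it}+O(x^{7/8}N^{o(1)}),
\end{equation}
where $0\le c_{\xi,\chi}\le1$, and $c_{\xi,\chi}=0$ unless $\chi$ is principal. Next, for prime-like $\Lambda^*$ and $\eps>0$ there is $c>0$ with
\begin{equation}\label{BV}
\sum_{d\le N^{1/2-\eps}}\max_{(a,d)=1}\max_{1\le y\le N}\Big|\sum_{\substack{n\le y\\ n\equiv a\,(d)}}\Lambda^*(n)-\frac1{\varphi(d)}\int_1^y\fd(x)\,dx\Big|\ll N^{1-c}.
\end{equation}
Indeed, in the usual proof of the Bombieri--Vinogradov theorem \cite[Chapter 17]{IK} the large sieve saves a power of $N$ for conductors above a small power of $N$. For the remaining conductors, \eqref{char} replaces the Siegel--Walfisz theorem.

\section{Key Propositions}

In both propositions $0<\kappa\le1$, $\theta>0$ and $v\ge0$ are fixed, $\Lambda^*$ is prime-like of order $j$, and $\lambda$ is $(\theta,v)$-factorable with
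\begin{equation}\label{level}
\theta<\min\Big\{\frac\kappa2,\ \kappa-\frac1j,\ \kappa-2v\Big\}.
\end{equation}
The sign $\pm$ is fixed, and $\cE\subset[1,N]$ is any set of at least $N^\kappa$ integers. The estimates are uniform in $\lambda$ and $\cE$.

\begin{keyprop}[Passing to a pre-sieve model]\label{KP1}
Suppose that $\lambda$ is rough, and let
\begin{align*}
f(n)&=w(n/N)\Lambda^*(n)\rho(n\pm2)\omega_\lambda(n\pm2),\\
f_{\rm model}(n)&=\cV(\lambda)V^{-1}w(n/N)\fd(n)\rho(n)\rho(n\pm2).
\end{align*}
Then
\[
\int_0^1|\wh f-\wh f_{\rm model}|^2|\wh{1_\cE}|^2\,d\alpha\ll N|\cE|^2P^{-1/5}.
\]
\end{keyprop}

We deduce this from the next estimate, which is the main new ingredient.

\begin{keyprop}[Minor arcs against an arbitrary set]\label{KP2}
Suppose that $\lambda$ is supported on odd integers, and let $f(n)=w(n/N)\Lambda^*(n)\omega_\lambda(n\pm2)$. Let $Q=N^{\delta_0}$ with $\delta_0>0$ fixed and sufficiently small. Then, for some $c>0$,
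\[
\int_{\fm(Q)}|\wh f|^2|\wh{1_\cE}|^2\,d\alpha\ll N^{1-c}|\cE|^2.
\]
\end{keyprop}

\part{Sieves and transference}

\section{Proof of Theorems \ref{T1} and \ref{T2} assuming Key Proposition \ref{KP1}}

\subsection{A weighted sieve}
Let $h(t)=1_{t\ge1}/t$, and put $c_j(u)=u\,h^{*j}(u)/j!$ and $C_k=\sum_{j\ge k}c_j$. These are the usual densities of rough numbers with exactly $j$ and with at least $k$ prime factors; see \cite[Section 2]{MZ}. They are nondecreasing, and $C_1(u)/u$ is Buchstab's function. For $u\ge k+1$ we have $C_{k+1}(u)=\int_k^{u-1}C_k(t)\,dt/t$. For $u\ge3$,
\begin{equation}\label{cj}
c_1(u)=1,\quad c_2(u)=\log(u-1),\quad c_3(u)=\frac{\log^2(u-1)}2+\operatorname{Li}_2\Big(\frac1{u-1}\Big)-\frac{\pi^2}{12}.
\end{equation}

Given $g:\Z\to[0,1]$, let
\[
X=V^{-1}\sum_nw(n/N)g(n)\rho(n)\rho(n+2),
\]
and consider the two statements
\begin{align}
\sum_nw(n/N)g(n)\Lambda(n)\rho(n+2)\omega_\lambda(n+2)&=\cV(\lambda)X+O(NP^{-c}),\label{S1}\\
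\sum_nw(n/N)g(n)\Lambda^*(n+2)\rho(n)\omega_\lambda(n)&=\cV(\lambda)\big(\fd(N)+O(1/L)\big)X+O(NP^{-c}).\label{S2}
\end{align}
The next lemma is the sieve of \cite{Chen,MZ} with a pre-sieve included.

\begin{lemma}\label{sieve}
Fix $k\ge2$, $\theta_1,\theta_2\in(0,1/2)$ and $v\in[2\theta_1/5,4\theta_1/5]$. Suppose that $X\gg NL^{-10}$ and that \eqref{S1} holds for rough $(\theta_1,v)$-factorable $\lambda$. Suppose that \eqref{S2} holds for rough $(\theta_2,0)$-factorable $\lambda$ and $\Lambda^*$ of order at least $k+1$. Put
\[
B_k=C_{k+1}\Big(\frac1v\Big)+\frac12\int_{\theta_1/5}^vC_k\Big(\frac{1-t}v\Big)\frac{dt}{t(1-t)}.
\]
If
\begin{equation}\label{crit}
\log2-\frac1{32}-\frac12\log\frac v{\theta_1-v}>\frac{\theta_1}{\theta_2}B_k,
\end{equation}
then $\sum_{p:\,p+2\in\PP_k}w(p/N)g(p)\gg XL^{-2}$.
\end{lemma}

\begin{proof}
We use Iwaniec's form of the linear sieve \cite[Section 12.7]{FI} for the primes in $(P,z)$, with level $z^s$. For fixed $\eps>0$ its upper and lower weights $\lambda^\pm$ are sums of $O_\eps(1)$ rough well-factorable sequences, and
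\[
\cV(\lambda^+)\le(F_{\rm lin}(s)+\eps)\frac{\log P}{\log z},\qquad \cV(\lambda^-)\ge(f_{\rm lin}(s)-\eps)\frac{\log P}{\log z}.
\]
Here $sF_{\rm lin}(s)=2e^\gamma(1+c_3(s))$ for $1\le s\le5$, and $5f_{\rm lin}(5)=2e^\gamma(\log4+\int_3^4c_3(s)\,ds/s)$.

Let $z=N^{\theta_1/5}$ and $y=N^v$. A squarefree $n\le N$ with no prime factor below $z$ satisfies
\[
1_{\PP_k}(n)\ge1-\frac12\sum_{\substack{p\mid n\\ z\le p<y}}1-b(n),\qquad
b=\sum_{j\ge k+1}\frac{\pi_{[v,1]}^{\star j}}{j!}+\frac12\pi_{[\theta_1/5,v)}\star\sum_{j\ge k}\frac{\pi_{[v,1]}^{\star j}}{j!}.
\]
Apply this to $n+2$ and sum with the weight $w(n/N)g(n)\Lambda(n)$. Prime powers $n$, and values $n+2$ divisible by the square of a prime $\ge z$, contribute $O(N^{1-c})$.

For the first term use the lower sieve of level $N^{\theta_1}$. In the second, split into ranges $p\in[Y/2,Y)$ with $Y\le y$ and use the upper sieve of level $N^{\theta_1}/Y$. By \eqref{S1}, these two terms together contribute at least
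\[
\frac{2e^\gamma X\log P}{\theta_1L}\Big(\log2-\frac12\log\frac v{\theta_1-v}-\int_3^4c_3(s)\frac{2s-5}{2s(5-s)}\,ds-O(\eps)\Big).
\]
The integral is at most $1/32$, because $c_3(s)\le(s-3)^2/4$ and the other factor is at most $3/8$.

In the third term we bound $\Lambda(n)$ at primes by $L\rho(n)\omega_{\lambda^+}(n)$, with level $N^{\theta_2}$ and $s=2$. On $[1,N]$ the function $Lb$ is a finite combination of prime-like functions of order at least $k+1$, with total density $B_k$ at $N$. By \eqref{S2} this term is at most $2e^\gamma(B_k+O(\eps))X\log P/(\theta_2L)$. The lemma follows.
\end{proof}

We check \eqref{crit} at the following limiting values. By continuity it remains true when $\theta_1$ and $\theta_2$ are decreased slightly.
\begin{equation}\label{table}
\begin{array}{c|ccc|c|c|c}
k&\theta_1&\theta_2&v&\text{left side}&B_k&\text{right side}\\\hline
2&1/2&1/2&1/3&>0.315&<0.305&<0.305\\
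3&4/15&3/10&1/6&>0.406&<0.449&<0.400\\
4&47/300&49/200&1/10&>0.377&<0.566&<0.363
\end{array}
\end{equation}
Buchstab's function is at most $0.5617$ for $u\ge4$; see \cite{CG}. With \eqref{cj} this gives the upper bounds
\[
\begin{array}{c|ccc}u&5.25&5.5&5.68\\\hline C_3(u)&0.5021&0.5853&0.6472\end{array}
\qquad
\begin{array}{c|ccccc}u&6&7&8&9&9.7\\\hline C_4(u)&0.0771&0.1833&0.3286&0.5072&0.65\end{array}
\]
and hence $C_5(10)=\int_4^9C_4(t)\,dt/t<0.164$. Split the integral in $B_2$ at $1/6$ and $1/4$, and that in $B_3$ at $1/12$ and $1/8$. Monotonicity gives
\begin{align*}
B_2&\le\tfrac12\big(\log1.7\cdot\log\tfrac95+\log1.5\cdot\log\tfrac53+\log1.25\cdot\log\tfrac32\big),\\
B_3&\le0.0771+\tfrac12\big(0.6472\log\tfrac{71}{44}+0.5853\log\tfrac{11}7+0.5021\log\tfrac75\big),\\
B_4&\le0.164+\tfrac12\cdot0.65\log\tfrac{1453}{423},
\end{align*}
which confirms \eqref{table}.

\subsection{The main proof}
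Let $\mathcal C$ be the set of Chen primes in $[N/5,3N/10]$.

\begin{lemma}\label{chen}
For every $m\in(N/2,N]$ with $m\equiv4\pmod6$ we have
\[
\sum_{p\in\mathcal C}\rho(m-p)\rho(m-p+2)\gg NL^{-3}.
\]
\end{lemma}

\begin{proof}
Take $g(n)=1_{[N/5,3N/10]}(n)\rho(m-n)\rho(m-n+2)$. Let $\nu(p)$ be the number of classes modulo $p$ occupied by $0,-2,m,m+2$. Then $\nu(2)=1$, $\nu(3)=2$ and $\nu(p)\le4$. The fundamental lemma gives
\[
X=(1+O(P^{-100}))\frac N{10}\prod_{p\le P}\frac{p-\nu(p)}{p-1}\gg\frac NL.
\]
For each rough $d$, the corresponding sums in \eqref{S1} and \eqref{S2} sift a prime-like function by $\nu(p)-1$ reduced classes modulo each $p\le P$. Thus the fundamental lemma and \eqref{BV} prove both statements for all $\theta_1,\theta_2<1/2$, uniformly in $m$. Apply Lemma~\ref{sieve} with the first row of \eqref{table}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
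Let $\kappa$ be the exponent claimed for $E(N,2,k)$, with $\eps$ small. By dyadic summation, it suffices to derive a contradiction from a set $\cE\subset(N/2,N]$ of at least $N^\kappa$ exceptional integers. Put
\[
g(n)=\frac1{|\cE|}\sum_{m\in\cE}1_{\mathcal C}(m-n).
\]
Lemma~\ref{chen} gives $X\gg NL^{-3}$. By Cauchy--Schwarz and Parseval, every finitely supported $u$ satisfies
\[
\Big|\sum_nu(n)g(n)\Big|^2\le\frac N{|\cE|^2}\int_0^1|\wh u|^2|\wh{1_\cE}|^2\,d\alpha.
\]
Hence Key Proposition~\ref{KP1} with the sign $+$ gives \eqref{S1} for $\theta_1<\min\{\kappa/2,\kappa-1/3,\kappa-2v\}$. With the sign $-$, after shifting $n$ by $2$, it gives \eqref{S2} for $\theta_2<\min\{\kappa/2,\kappa-1/(k+1)\}$.

For $(k,\kappa)=(3,3/5)$ and $(4,49/100)$ these limits are the entries of \eqref{table}. So Lemma~\ref{sieve} gives a prime $p$ with $p+2\in\PP_k$ and $g(p)>0$. For $k\ge12$ we may take $v=0$ and $\theta_1>2/(k+1)$. The lower linear sieve with $z=N^{1/(k+1)}$ then gives such a prime, since $f_{\rm lin}(s)>0$ for $s>2$. In each case $m-p\in\mathcal C$ for some $m\in\cE$, a contradiction.
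\end{proof}

\section{The major arcs -- Proof of Key Proposition \ref{KP1}}

From now on $\eps>0$ is fixed and small in terms of $\Lambda^*$ and the parameters in \eqref{level}. The two lemmas of this section do not use either Key Proposition.

\subsection{Auxiliary estimates}\label{aux}
Let $\Gamma$ be a set of $H\gtrsim N^\kappa$ integers of size $\lesssim N$. Let $\gamma:\Gamma\to\mathbb C$ satisfy $|\gamma|\le1$, and put $\Theta=|\wh\gamma|^2/H^2$. Then $0\le\Theta\le1$ and $\int_0^1\Theta\le1/H$. Let $\fp(s)$ be the proportion of pairs in $\Gamma^2$ that are congruent modulo $s$. Summing over the $s$ solutions $\alpha\in\mathbb R/\Z$ of $s\alpha=\vartheta$, we have
\begin{equation}\label{Phi}
\Phi_s(\vartheta):=\sum_{s\alpha=\vartheta}\Theta(\alpha)=\frac s{H^2}\sum_{m\equiv m'\,(s)}\gamma(m)\overline{\gamma(m')}\,e\Big(\frac{m-m'}s\vartheta\Big)\le s\,\fp(s).
\end{equation}
In particular, for each $q$ and each $R\ge1$,
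\begin{equation}\label{tail}
\sum_{\ell\,(q)}\int_{q^*>R}\Big(\frac N{q^*}\Big)^2\Theta\Big(\frac\ell q+\beta\Big)d\beta\ll\frac{N\fp(q)}{\max\{q,R\}}.
\end{equation}

We say that a function $f$ is of \emph{type I} if
\[
\wh f(\alpha)\lesssim\sum_{s\le S}\min\{N/s,\|s\alpha\|^{-1}\}\quad\text{for all }\alpha,\qquad\text{where }S^2\le N^{1+\kappa-\eps}.
\]

\begin{lemma}\label{typeI}
If $f$ is of type I, then $\int_{\fm(Q)}|\wh f|^2\Theta\ll N^{1-c}$.
\end{lemma}

\begin{proof}
Write $\alpha=\ell/q+\beta$ with $q\le N^{1/2}$ and $|\beta|\le1/(qN^{1/2})$. The standard bound \cite[Lemma 2.2]{Vau} gives
\[
\wh f(\alpha)\lesssim S+N^{1/2}+N/q^*.
\]
(If $N|\beta|>1$, apply it to a second Dirichlet approximation, with denominator $\asymp1/(q|\beta|)$.) The first two terms contribute $\lesssim(S^2+N)/H$. By \eqref{tail} and the divisor bound, the third contributes $\lesssim N(1/H+1/Q)$.
\end{proof}

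\begin{lemma}\label{major}
For $f$ as in Key Proposition~\ref{KP2} and $q^*\le Q$ we have $\wh f(\ell/q+\beta)\ll NL^C\tau(q)^C/q^*$.
\end{lemma}

\begin{proof}
Since $\theta<1/2$ and $\delta_0$ is small, \eqref{BV} and partial summation give
\[
\wh f\Big(\frac\ell q+\beta\Big)=\sum_d\frac{\lambda_d}{\varphi([d,q])}\sum_{\substack{u\,(q),\ (u,q)=1\\ (d,q)\mid u\pm2}}e\Big(\frac{\ell u}q\Big)\int w\Big(\frac xN\Big)\fd(x)e(\beta x)\,dx+O\Big(\frac NQ\Big).
\]
After M\"obius inversion of $(u,q)=1$, each sum over $u$ vanishes or has a single term. So the sum over $u$ is at most $\tau(q)$ in modulus. The integral is $O(N/(1+N|\beta|))$, and $\sum_d|\lambda_d|/\varphi([d,q])\ll L^C\tau(q)^C/q$.
\end{proof}

\subsection{Deduction from Key Proposition \ref{KP2}}
Take $\Gamma=\cE$ and $\gamma=1$. We must show that $\int|\wh f-\wh f_{\rm model}|^2\Theta\ll NP^{-1/5}$.

Let $q\le P$ and $(u(u\pm2),q)=1$. Every $d$ in the support of $\lambda$ is coprime to $q$. By \eqref{BV} and the fundamental lemma, the sums of $f$ and of $f_{\rm model}$ over $n\le y$ with $n\equiv u\pmod q$ both equal
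\[
\frac{\cV(\lambda)}{\varphi(q)}\prod_{\substack{p\le P\\ p\nmid2q}}\frac{p-2}{p-1}\int_1^yw(x/N)\fd(x)\,dx+O(NP^{-20}).
\]
In the other classes both sums are $\lesssim1$. Hence $\wh f-\wh f_{\rm model}\ll NP^{-19}$ on $\fM(P)$. This set has measure $O(P^2/N)$, so its contribution is acceptable.

On $\fm(P)$ we bound the two functions separately. Replace each $\rho$ by an upper bound pre-sieve of level $N^\eps$. By the fundamental lemma and Cauchy--Schwarz, the error has squared $\ell^2$ norm $O(NP^{-10})$. In $f$ we may also drop the even moduli, which affects only powers of $2$. Now $f$ has the form in Key Proposition~\ref{KP2}, with a $(\theta+\eps,v+\eps)$-factorable weight. Also
\[
\wh f_{\rm model}(\alpha)\ll L^C\sum_{s\le N^{2\eps}}\tau(s)^2\min\{N/s,\|s\alpha\|^{-1}\}.
\]
Thus Key Proposition~\ref{KP2} and Lemma~\ref{typeI} handle $\fm(Q)$.

On $\fM(Q)$ both transforms are $\ll NL^C\tau(q)^C/q^*$. For $f$ this is Lemma~\ref{major}, and for the model it holds because $\|s\alpha\|\ge1/(2q)$ unless $q\mid s$. By \eqref{tail}, the set $\fM(Q)\setminus\fM(P)$ contributes
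\[
\ll NL^CP^{-1/4}\sum_{q\le Q}\tau(q)^Cq^{-3/4}\fp(q).
\]
The diagonal pairs contribute $O(1)$ to the last sum. The others contribute at most
\[
\max_{1\le h\le N}\prod_{p\mid h}(1+O(p^{-3/4}))\le\exp(O(L^{1/4}))=P^{o(1)}.
\]
This proves Key Proposition~\ref{KP1}, given Key Proposition~\ref{KP2}. \qed

\part{The minor arc estimate}

In this part $f$ is as in Key Proposition~\ref{KP2}, and $\fm=\fm(Q)$.

\section{Type II functions}

\subsection{Combinatorial decomposition}
A function is of \emph{type II} if it equals
\[
w(n/N)(\xi\star\xi')(n)\,\omega_\lambda(n\pm2)
\]
with the following data. The sequence $\xi$ is the restriction of one of $1,\log,\mu,1_\PP$ to a subinterval of $(A,2A]$. The sequence $\xi'\lesssim1$ is supported on $b\asymp B:=N/A$. Finally $\lambda=\lambda'\star\lambda''$, where the factors are divisor-bounded and supported on the odd integers up to $D_1\ge1$ and $D_2\ge1$, and
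\begin{equation}\label{II}
N^\eps D_1\le A,\qquad AD_1D_2^2\le N^{\kappa-\eps}.
\end{equation}

\begin{lemma}\label{dec}
The function $f$ is a sum of $\lesssim1$ functions of types I and II.
\end{lemma}

\begin{proof}
If $\Lambda^*=\Lambda$, we use Heath-Brown's identity on $[1,N]$:
\[
\Lambda=\sum_{i=1}^3(-1)^{i-1}\binom3i(\mu1_{[1,N^{1/3}]})^{\star i}\star1^{\star(i-1)}\star\log.
\]
Otherwise $\Lambda^*$ is already a convolution. Split every factor into dyadic ranges $(A,2A]$.

Suppose that some factor has $N^\eps\le A\le N^{1/j}$, as always happens if $\Lambda^*\ne\Lambda$. Call this factor $\xi$. Put $A'=AN^{-\eps}$ and $D=N^\theta$, and let $Y$ be as in the definition of factorability. We choose $D_1\le A'$ as follows, with $D_2=D/D_1$.
\begin{itemize}
\item If $A'\ge D$, take $D_1=D$. Then $AD_1D_2^2\le N^{1/j+\theta}$.
\item If $Y\le A'<D$ or $A'\le D/Y$, take $D_1=A'$. The sequence on $[1,Y]$ goes into $\lambda'$ in the first case and into $\lambda''$ in the second. Then $AD_1D_2^2=N^{2\theta+\eps}$.
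\item If $D/Y<A'<Y$, take $D_1=D/Y$. Then $AD_1D_2^2=ADY\le N^{\theta+2v+\eps}$.
\end{itemize}
In each case \eqref{level} implies \eqref{II}.

In the remaining terms each of the at most six factors has $A<N^\eps$ or $A>N^{1/3}$. At most two are of the second kind, and these are $1$ or $\log$. So one such factor has $A\ge N^{1/2-3\eps}$. Summing over it first shows that the term is of type I with $S=N^{1/2+3\eps+\theta}$.
\end{proof}

\subsection{Frequencies near the fractions with one denominator}

\begin{lemma}\label{rankone}
Let $\eta=N^{-\kappa+\eps/2}$ and $1\le q_0\le\eta N$. If $f_2$ is of type II, then
\[
\int_{\alpha\in\fm,\ \|q_0\alpha\|\le\eta}|\wh{f_2}(\alpha)|^2\,d\alpha\ll N^{1-c}.
\]
\end{lemma}

\begin{proof}
The domain is covered by $\lesssim1$ sets of the form
\[
\{\ell/q+\beta:\ (\ell,q)=1,\ T\le1+N|\beta|<2T\},
\]
with $q\mid q_0$, $T\ge1$ and $Q/2\le qT\le2\eta N$. Fix one of them. We may also fix $g\mid q$ and restrict $f_2$ to $(n,q)=g$. Call the resulting integral $I$. Parseval gives $I\lesssim N/g$. With $Z=N^{\eps/8}$, it therefore suffices to prove
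\begin{equation}\label{goal}
I\lesssim g^2N(Q^{-1}+Z^{-1}).
\end{equation}

\emph{Passing to Dirichlet polynomials.} Put $k(t)=\min\{(1+|t|)/T,\ T/(1+|t|)\}^2$. Every finite sequence $a_n$ satisfies
\begin{equation}\label{band}
\int_{T\le1+N|\beta|<2T}\Big|\sum_na_nw(n/N)e(n\beta)\Big|^2d\beta\ll\frac1N\int_{\mathbb R}\Big|\sum_na_nn^{it}\Big|^2k(t)\,dt.
\end{equation}
To see this, let $J\in L^2(\mathbb R)$ have norm $1$ and frequencies in the range of $\beta$, and put $U(u)=w(e^u)J(Ne^u)$. Then $\|U\|_2^2+\|U'\|_2^2\ll T^2/N$. If $T\ge2$, then $J$ has an antiderivative of norm $O(N/T)$. Hence $U=U_1'+U_2$ with $\|U_i\|_2^2\ll1/(NT^2)$, and for $T<2$ this holds with $U_1=0$. So the Fourier transform of $U$ satisfies $\int|\wh U|^2/k\ll1/N$. Fourier inversion in $\sum_na_nU(\log(n/N))$, Cauchy--Schwarz and duality give \eqref{band}.

Let $q'=q/g$. Expand $e(\ell n/q')$ in the characters $\psi$ modulo $q'$, whose Gauss sums have square modulus at most $\cond\psi$. Orthogonality and \eqref{band} give
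\begin{equation}\label{ID}
I\lesssim\frac gN\sum_{\psi\,(q')}\frac{\cond\psi}{q'}\int|F(\psi,t)|^2k(t)\,dt,
\end{equation}
where $F(\psi,t)=\sum_n(\xi\star\xi')(gn)\,\omega_\lambda(gn\pm2)\psi(n)n^{it}$. The range $|t|>N^{10}$ is negligible.

Detect $d\mid gn\pm2$ by characters modulo $d$. Write $d=lr_0r$, where $r_0r$ is the conductor, $(r,q')=1$, and every prime factor of $r_0$ divides $q'$. There are $\lesssim1$ possible values of $r_0$. Also use
\[
(\xi\star\xi')(gn)=\sum_{g_1g_2=g}\ \sum_{ab=n,\ (a,g_2)=1}\xi(g_1a)\xi'(g_2b).
\]
Fix $g_1,l,r_0$, a primitive character $\chi'$ modulo $r_0$, and a dyadic range $r\sim R\le D_1D_2$. This part of $F$ is $(lr_0)^{-1}$ times
\[
F_R(\psi,t)=\frac1R\sum_{\substack{r\sim R\\(r,q')=1}}\ \sum_{\chi\,(r)\text{ primitive}}c_\chi\,\cA(\chi\psi,t)\cB(\chi\psi,t),
\]
where $c_\chi\lesssim1$ and
\[
\cA(\chi,t)=\sum_{(a,g_2l)=1}\xi(g_1a)\chi'\chi(a)a^{it},\qquad\cB(\chi,t)=\sum_{(b,l)=1}\xi'(g_2b)\chi'\chi(b)b^{it}.
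\]
The weights $(lr_0)^{-1}$, summed over all choices, total $\lesssim1$. We may assume $g\le Z$, as \eqref{goal} is otherwise trivial. Then \eqref{char} and partial summation give
\begin{equation}\label{Abound}
\cA(\chi\psi,t)\lesssim\frac AZ+\frac A{1+|t|}\,1_{\chi'\chi\psi\text{ principal}}.
\end{equation}

\emph{Principal terms.} First remove the terms with $\chi'\chi\psi$ principal and $|t|\le Z$. For given $\psi$ they have $r=1$ and $r_0=\cond\psi$, and $\chi'$ is determined. So they contribute $\lesssim N/((1+|t|)\cond\psi)$ to $F$. We have $\sum_\psi1/\cond\psi\lesssim1$ and $\int k(t)(1+|t|)^{-2}dt\ll1/T$. Their contribution to \eqref{ID} is therefore $\lesssim gN/(q'T)\ll g^2N/Q$.

\emph{Other terms.} By Minkowski's inequality it remains to show that what is left of each $F_R$ satisfies $\sum_\psi\int|F_R|^2k\lesssim N^2/Z$. The hybrid large sieve \cite[Theorem 9.12]{IK}, applied to $|t|\le T$ and to dyadic ranges beyond, gives
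\[
\sum_{\substack{r\sim R\\(r,q')=1}}\ \sum_{\chi\,(r)\text{ primitive}}\ \sum_{\psi\,(q')}\int|\cB(\chi\psi,t)|^2k(t)\,dt\lesssim B(B+qTR^2).
\]
Suppose that $R\le Z^{1/2}$. We use \eqref{Abound} for each of the $O(R^2)$ characters $\chi$, together with the case $r=1$ of the last estimate, absorbing $\chi$ into the coefficients. As $qT\ll B$, this gives $\lesssim R^2(A/Z)^2B^2\le N^2/Z$.

Suppose that $R>Z^{1/2}$. We apply Cauchy--Schwarz in $\chi$, and the ordinary large sieve to $\cA$ for each fixed $\psi$ and $t$. This gives
\[
\lesssim R^{-2}A(A+R^2)B(B+qTR^2)\ll N^2(R^{-2}+A^{-1}+\eta A+\eta R^2).
\]
By \eqref{II}, both $A$ and $R^2$ are at most $N^{\kappa-\eps}$. So this too is $\lesssim N^2/Z$.
\end{proof}

\section{Growing the set of periods -- Proof of Key Proposition \ref{KP2}}

Let $d\sigma=N^{-1}|\wh f|^21_\fm\,d\alpha$. This measure has mass $\lesssim1$. Suppose that Key Proposition~\ref{KP2} is false. Then along a sequence of $N$, with $\lambda$ and $\cE$ depending on $N$, we have
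\begin{equation}\label{contra}
\int|\wh{1_\cE}|^2d\sigma\gtrsim|\cE|^2.
\end{equation}
All objects below depend on $N$, and we pass to subsequences without comment. We also put $K=\lceil N^\delta\rceil$, where $\delta>0$ is fixed and sufficiently small in terms of $\eps$.

We use three facts about finite sets $\cA,\cB\subset\Z$; see \cite[Chapter 2]{TV}.
\begin{itemize}
\item (Balog--Szemer\'edi--Gowers.) If $\cA$ has $\gtrsim|\cA|^3$ additive quadruples, then some $\cA'\subset\cA$ has $|\cA'|\gtrsim|\cA|$ and $|\cA'-\cA'|\lesssim|\cA|$.
\item (Pl\"unnecke--Ruzsa.) If $|\cA-\cA|\lesssim|\cA|$, then for fixed $h$ the $h$-fold sumset of $\cA-\cA$ has size $\lesssim|\cA|$.
\item (Ruzsa covering.) The set $\cA$ is covered by at most $|\cA+\cB|/|\cB|$ translates of $\cB-\cB$.
\end{itemize}

\subsection{A largest set of periods}
Call $\Gamma\subset\Z$ a \emph{set of periods} if its elements are $\lesssim N$ and $\int|\wh\gamma|^2d\sigma\gtrsim|\Gamma|^2$ for some $\gamma:\Gamma\to\mathbb C$ with $|\gamma|\le1$.

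\begin{lemma}\label{maximal}
There is a set of periods $\Gamma$, of size $H\gtrsim N^\kappa$, such that $|\Gamma-\Gamma|\lesssim H$ and every set of periods has size $\lesssim H$.
\end{lemma}

\begin{proof}
Put $\wh\sigma(h)=\int e(h\alpha)\,d\sigma$ and
\[
\mathcal S_i=\{h:\ |h|\le N^{1+1/i},\ |\wh\sigma(h)|\ge N^{-1/i}\}.
\]
By a diagonal argument we may assume that $\log|\mathcal S_i|/L$ has a limit $\kappa_i$ for each $i$. These limits decrease to some $\kappa_\infty$. If $i$ tends to infinity slowly enough with $N$, then $\mathcal S=\mathcal S_i$ has size $N^{\kappa_\infty+o(1)}$.

Let $\Gamma'$ be a set of periods. Expanding the square shows that $\gtrsim|\Gamma'|^2$ pairs in $\Gamma'$ have $|\wh\sigma(m-m')|\gtrsim1$. For each fixed $i$ these differences eventually lie in $\mathcal S_i$, so there are $\lesssim|\mathcal S|$ of them. It follows that $|\Gamma'|\lesssim|\mathcal S|$. In particular $|\mathcal S|\gtrsim N^\kappa$, by \eqref{contra}.

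Every nonempty subset of $\mathcal S$ is a set of periods: take $\gamma=\overline{\wh\sigma}/|\wh\sigma|$ and apply Cauchy--Schwarz. The previous paragraph with $\Gamma'=\mathcal S$ then shows that $\mathcal S$ has $\gtrsim|\mathcal S|^3$ additive quadruples. The Balog--Szemer\'edi--Gowers theorem supplies $\Gamma\subset\mathcal S$.
\end{proof}

Fix this $\Gamma$ and its weight $\gamma$, and define $\Theta$, $\Phi_s$ and $\fp$ as in Subsection~\ref{aux}.

\subsection{Dispersion}
Call $\phi:\mathbb R/\Z\to[0,1]$ a \emph{cutoff} if its Fourier coefficients have absolute sum at most $1$ and the measure $d\sigma_\phi=\Theta\phi\,d\sigma$ has mass $\gtrsim1$. The constant $1$ is a cutoff.

\begin{lemma}\label{disp}
For any cutoff $\phi$ there are $A$ and $D\ge1/2$ with
\[
\Delta:=A/D\in[N^\eps,N],\qquad M:=H/(AD)\gtrsim N^\eps,
\]
such that the following holds. There are $\gtrsim AD$ coprime pairs $a\sim A$, $d\sim D$, for each of which $\gtrsim M$ integers $k$ satisfy
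\begin{equation}\label{star}
adk\in\Gamma-\Gamma,\qquad\sigma_\phi\Big\{\alpha:\|d^2k\alpha\|\le\frac K{2\Delta}\Big\}\gtrsim1.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
g(n)=\int_\fm\overline{\wh f(\alpha)}\,\Theta(\alpha)\phi(\alpha)e(n\alpha)\,d\alpha.
\]
We first note that $g\lesssim1$. The integral over the whole circle is the convolution of $\overline f$ with a sequence of $\ell^1$ norm at most $1$. By Lemma~\ref{major} and \eqref{Phi}, the integral over $\fM(Q)$ is $\lesssim\sum_{q\le Q}\fp(q)\lesssim1$.

We have $\sum_nf(n)g(n)=N\int d\sigma_\phi\gtrsim N$. By Lemma~\ref{typeI} and Cauchy--Schwarz, the type I terms of Lemma~\ref{dec} contribute $O(N^{1-c})$. So some type II term contributes $\gtrsim N$. Remove $w$ from it by Mellin inversion. Write the modulus as $dd_2$ according to $\lambda=\lambda'\star\lambda''$, and restrict to a dyadic range $d\sim D\le D_1$.

Apply Cauchy--Schwarz with $d$ and $b$ outside. In the expanded square, the conditions $dd_2\mid ab\pm2$ and $dd_2'\mid a'b\pm2$ force $(a,d)=1$ and $a'=a+td$ with $|t|\le\Delta$. They also confine $b$ to at most one class modulo $du$, where $u=[d_2,d_2']$. Hence, for some $U\le D_2^2$,
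\begin{equation}\label{CS}
\sum_{\substack{a\sim A,\ d\sim D,\ u\sim U\\(a,d)=1}}\ \sum_{t:\ a'\sim A}\mathcal T\gtrsim N\Delta,\qquad\mathcal T=\max_{b_0}\Big|\sum_{b\equiv b_0\,(du)}g(ab)\overline{g(a'b)}\Big|,
\end{equation}
where $b$ runs over a fixed interval of length $O(B)$. Put $s=adu$, $s'=a'du$ and $S=ADU$. By \eqref{II} we have $S\le N^{\kappa-\eps}$. There are $O(S\Delta)$ terms in \eqref{CS}, and each is $\lesssim N/S$.

Let $n(s)$ be the number of multiples of $s$ in $\Gamma-\Gamma$. The divisor bound gives $\sum_{a,d,u}n(adu)\lesssim H$. Call $s$ \emph{regular} if $n(s)\le JH/S$. The terms of \eqref{CS} in which $s$ or $s'$ is not regular total $\lesssim N\Delta/J$. We can choose $J=N^{o(1)}$ large enough to discard them. For regular $s$ we have $\Phi_s\lesssim1$, by \eqref{Phi}.

Let $W=|\wh f|^2\Theta\phi1_\fm$, so that $W\,d\alpha=N\,d\sigma_\phi$, and let $W_s(\vartheta)=\sum_{s\alpha=\vartheta}W(\alpha)$. Grouping the frequencies of $g$ by the value of $s\alpha$ and using Cauchy--Schwarz, we get
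\[
g(ab_0+sl)=\int_0^1G(\vartheta)e(l\vartheta)\,d\vartheta\quad\text{with}\quad|G|^2\le s^{-2}\Phi_sW_s.
\]
The same holds for $g(a'b_0+s'l)$, with a function $G'$. As $l$ runs over an interval of length $O(N)$,
\[
\mathcal T\ll\int_0^1\min\{N,\|\zeta\|^{-1}\}\int_0^1|G(\vartheta+\zeta)G'(\vartheta)|\,d\vartheta\,d\zeta.
\]
Since $\Phi_{s'}\lesssim1$, the inner integral is
\[
\lesssim\frac1{S^2}\Big(\int W_s\Big)^{1/2}\Big(\int\Phi_s(\vartheta+\zeta)W_{s'}(\vartheta)\,d\vartheta\Big)^{1/2}\lesssim\frac NS\Big(\int\Phi_s(s'\alpha+\zeta)\,d\sigma_\phi(\alpha)\Big)^{1/2}.
\]
Insert this in \eqref{CS}, fix a suitable $\zeta$, and apply Cauchy--Schwarz. Because $\Phi_s\ge0$ we may include all $|t|\le\Delta$. We obtain
\[
\sum_{\substack{a,d,u:\ (a,d)=1\\ s\text{ regular}}}\int\sum_{|t|\le\Delta}\Phi_s(s\alpha+td^2u\alpha+\zeta)\,d\sigma_\phi(\alpha)\gtrsim S\Delta.
\]
Now expand $\Phi_s$ by \eqref{Phi} and sum the geometric series in $t$. This gives
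\[
\sum_{\substack{a,d,u:\ (a,d)=1\\ s\text{ regular}}}\ \sum_{l:\ sl\in\Gamma-\Gamma}\int\min\Big\{1,\frac1{\Delta\|d^2ul\alpha\|}\Big\}\,d\sigma_\phi(\alpha)\gtrsim H.
\]
There are $\lesssim H$ tuples $(a,d,u,l)$ here, and $\lesssim M$ for each pair $(a,d)$. The terms $l=0$ contribute $\lesssim S$. The parts of the integrals with $\|d^2ul\alpha\|>K/(2\Delta)$ contribute $\lesssim H/K$. Both are negligible. So \eqref{star} holds with $k=ul\ne0$ for $\gtrsim H$ tuples. Each triple $(a,d,k)$ arises $\lesssim1$ times, and the lemma follows.
\end{proof}

\subsection{A norm on the integers}
For nonempty $\Omega\subset[0,1)$ and $x\in\Z$, put
\[
\|x\|_\Omega=\max\Big\{\frac{|x|}N,\ \sup_{\alpha\in\Omega}\|x\alpha\|\Big\},\qquad\cB(\eta)=\{x\in\Z:\|x\|_\Omega\le\eta\}.
\]
In \eqref{star} the set of $\alpha$ depends on $d^2k$. We next remove this dependence.

\begin{lemma}\label{stable}
There are a cutoff $\phi$ and parameters $A,D,\Delta,M$ as in Lemma~\ref{disp} with the following property, where $\Omega=\{\phi>0\}$. For $\gtrsim AD$ coprime pairs $a\sim A$, $d\sim D$ there are $\gtrsim M$ integers $k$ such that $adk\in\Gamma-\Gamma$ and $\|jd^2k\|_\Omega\le K^4/\Delta$ for some $1\le j<K$.
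\end{lemma}

\begin{proof}
We start with $\phi=1$ and select integers one at a time. At each step apply Lemma~\ref{disp}. The \emph{class} of the step is the integer $\nu$ with $K^\nu\le\Delta<K^{\nu+1}$. Let $x_1,\dots,x_r$ be the integers selected at earlier steps of this class, and let
\[
\mathcal P=\{c_1x_1+\dots+c_rx_r:\ c_i\in\Z,\ 0\le c_i<K\}.
\]
Suppose that some $x=d^2k$ from \eqref{star} has $jx\notin\mathcal P-\mathcal P$ for all $1\le j<K$. Then select $x$ and multiply $\phi$ by $\max\{0,1-\Delta\|x\alpha\|/K\}$. This factor has nonnegative Fourier coefficients with sum $1$, so by \eqref{star} the product is a cutoff. As $x\lesssim N/\Delta$, we have $\|x\|_\Omega\le K/\Delta$ from now on.

Each selection multiplies the size of $\mathcal P$ for its class by $K$, while $|\mathcal P|\le N^2$. So a class has at most $2/\delta$ selections, and the process stops after $O(\delta^{-2})$ steps. When it stops, each $x=d^2k$ from \eqref{star} has a multiple $jx\in\mathcal P-\mathcal P$ with $1\le j<K$. Then $\|jx\|_\Omega\le(2/\delta)K\cdot K^2/\Delta\le K^4/\Delta$.
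\end{proof}

Fix these $\phi,\Omega,A,D$. Small balls of the norm behave like balls in a lattice of bounded rank.

\begin{lemma}\label{lattice}
There is $r=r(\eps)$ such that the following holds for $0<\eta\le N^{-\eps/2}$.
\begin{enumerate}
\item[(a)] For integers $j,T\ge1$, the set $\{x:\|jx\|_\Omega\le\eta\}$ is a union of $O((jT)^r)$ sets of diameter at most $\eta/T$.
\item[(b)] Suppose that $|\cB(\eta)|\ge2$. Then either $\|q\|_\Omega\ll\eta/|\cB(\eta)|$ for some $q\ge1$, or $|\cB(1/L)|\gg(\eta L)^{-2}|\cB(\eta)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider pairs $(x,n)$, with $x\in\Z$ and $n:\Omega\to\Z$ bounded. Give their real span the norm $\max\{|x|/N,\sup_\alpha|x\alpha-n(\alpha)|\}$. An integer $x$ with $\|x\|_\Omega<1/2$ has a unique lift $(x,n)$ of norm below $1/2$, and this norm equals $\|x\|_\Omega$.

Form the matrix whose rows are the lifts of norm at most $N^{-\eps/2}$. It differs from the rank one matrix with rows $(x,(x\alpha)_{\alpha\in\Omega})$ by entries of size at most $N^{-\eps/2}$. So its $r\times r$ minors are integers of size $O_r(N^{1-(r-1)\eps/2})$, and they vanish if $r>1+2/\eps$. Hence the rows generate a lattice $\mathcal L$ of rank less than $r$.

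For (a), sort the lifts of the numbers $jx$ by their class modulo $j\mathcal L$, and into $O(T^r)$ sets of diameter at most $\eta/T$. If $x$ and $x'$ are sorted together, then the difference of the two lifts, divided by $j$, is a lift of $x-x'$ of norm at most $\eta/T$.

For (b), consider the sublattice generated by the lifts of $\cB(\eta)$. If it has rank one, a generator gives $q$. Otherwise it has at least two successive minima $t_i$, and all of them are at most $\eta$. Its number of points of norm at most $t$ is $\asymp\prod_i(1+t/t_i)$. Compare $t=\eta$ with $t=1/L$.
\end{proof}

Put $G=\Gamma-\Gamma+\cB(1/L)$, and write $hG$ for the $h$-fold sumset. We claim that
\begin{equation}\label{G}
|hG|\lesssim H\qquad\text{for each fixed }h.
\end{equation}
Let $\mathcal X\subset\cB(1/10)$ be maximal such that the translates $\Gamma+x$ with $x\in\mathcal X$ are disjoint. On $\Omega$ we have $|\wh{1_{\mathcal X}}|\gg|\mathcal X|$. So $\Gamma+\mathcal X$ is a set of periods, with weight $\gamma*1_{\mathcal X}$, and Lemma~\ref{maximal} gives $|\mathcal X|\lesssim1$. Since $\cB(1/10)\subset\mathcal X+\Gamma-\Gamma$, the Pl\"unnecke--Ruzsa inequality proves \eqref{G}.

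\subsection{Polarisation}
We write $X\preccurlyeq Y$ or $Y\succcurlyeq X$ for $|X|\le K^CY$, where $C$ depends only on $\eps$.

Lemma~\ref{stable} gives integers $d^2k$ of small norm, but possibly only about $DM$ distinct ones. We need $D^2M=H/\Delta$ of them. We get these by passing from the squares $d^2$ to products $d_1d_2$.

\begin{lemma}\label{polar}
There are $\succcurlyeq H/\Delta$ integers $x$ with $\|x\|_\Omega\preccurlyeq1/\Delta$.
\end{lemma}

\begin{proof}
Call a pair $(a,d)$, with $a\in\Z$ and $d\sim D$, \emph{good} if it has a \emph{witness}. This means a set $\cK\subset\Z$ with
\[
|\cK|\succcurlyeq M,\qquad adk\in hG\quad\text{and}\quad\|d^2k\|_\Omega\preccurlyeq1/\Delta\quad\text{for all }k\in\cK.
\]
The integer $h$ and the exponents of $K$ may grow in each of the boundedly many operations below. They are uniform in the pairs and depend only on $\eps$.

Suppose that a set has these properties except that we only know $\|jd^2k\|_\Omega\preccurlyeq1/\Delta$, for some $1\le j\preccurlyeq1$ depending on $k$. Fix a popular $j$, pass to a popular part in Lemma~\ref{lattice}(a), and subtract one element of that part. The result is a witness, and we can even arrange $\|d^2k\|_\Omega\le K^{-C}/\Delta$ for any prescribed $C$. We call this \emph{refining}.

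In particular the pairs in Lemma~\ref{stable} are good. If $D\le K$, then $M\succcurlyeq H/\Delta$ and a single witness proves the lemma. So assume $D>K$.

\emph{Step 1: operations on good pairs.} Let $1\le u\preccurlyeq1$ and $t\preccurlyeq\Delta$ be integers.
\begin{itemize}
\item If $(a,d)$ is good, so is $(a+td,d)$. Indeed, after refining we have $td^2k\in\cB(1/L)\subset G$.
\item If $(ua,d)$ is good, so is $(a,d)$. Multiply the witness by $u$.
\item If $(a,d)$ is good, so is $(ua,d)$. Restrict the witness to a popular class modulo $u$, subtract one element, divide by $u$, and refine.
\end{itemize}
Consequently, if $(a,d)$ is good and $ub\equiv u'a\pmod d$, with $a,b\preccurlyeq A$ and $1\le u,u'\preccurlyeq1$, then $(b,d)$ is good.

\emph{Step 2: almost all classes are good.} There is a set $\cD$ of $\gtrsim D$ integers $d\sim D$ for which the $a$ from Lemma~\ref{stable} occupy a set $\mathcal R$ of $\gtrsim d$ reduced classes. Fix $d\in\cD$ and consider the function
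\[
b\mapsto\sum_{u\le K^4}\Lambda(u)1_{\mathcal R}(ub)
\]
on $(\Z/d\Z)^\times$. Its mean is $\gtrsim K^4$. By orthogonality and \eqref{char}, its variance is $\lesssim K^7$. So it vanishes on a proportion $\lesssim1/K$ of the units.

A uniformly random class $b$ with $(b,d)=u'$ is $u'$ times a uniformly random unit, and the classes with $(b,d)>K$ have proportion $\lesssim1/K$. By Step 1, the pair $(b,d)$ is therefore good for all $|b|\le KA$ outside a proportion $\lesssim1/K$ of the classes modulo $d$.

\emph{Step 3: three related moduli.} Let $Z=\lceil6D/|\cD|\rceil\lesssim1$. On average over $1\le d_0\le2D$ and $1\le d'\le D/Z$, at least three of the numbers $d_0+id'$ with $1\le i\le Z$ lie in $\cD$. So a proportion at least $1/Z$ of these progressions contain three elements of $\cD$. Fixing popular positions, we find positive integers $x,y,z\le Z$ and $\gtrsim D^2$ triples in $\cD^3$ with
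\begin{equation}\label{rel}
xd_1+yd_2=zd_3.
\end{equation}
For such a triple and an integer $n\sim\Delta$, put $s=ynd_1d_2$ and $s'=znd_1d_3$. There are $\gtrsim\Delta D^2$ choices of $(n,d_1,d_2,d_3)$. We claim that all but $\lesssim\Delta D^2/K$ of them have the following two properties.
\begin{enumerate}
\item[(i)] The pairs $(ynd_2,d_1)$, $(ynd_1,d_2)$ and $(znd_1,d_3)$ are good.
\item[(ii)] For a fixed large $h$, the set $hG$ contains at most $KM$ multiples of $s$ and at most $KM$ multiples of $s'$.
\end{enumerate}
Any two of the $d_i$ determine the third, so (i) follows from Step 2 and the divisor bound. By \eqref{G} and the divisor bound, the counts in (ii) have sum $\lesssim H=\Delta D^2M$ over all choices. This proves the claim. Fix $n$ such that (i) and (ii) hold for $\gtrsim D^2$ triples.

\emph{Step 4: a common witness.} For one of these triples let $\cK_1,\cK_2,\cK_3$ be witnesses for the pairs in (i). Refine $\cK_1$ so that $\|d_1^2k\|_\Omega\le1/(K\Delta)$ on it. By \eqref{rel},
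\[
s'k=sk+xnd_1^2k\in sk+G\qquad(k\in\cK_1).
\]
So $sk\in hG$ for $k\in\cK_1+\cK_2$, and $s'k\in hG$ for $k\in\cK_1+\cK_3$. By (ii), both sumsets have at most $KM$ elements. By Ruzsa covering, $\cK_1$ is covered by $\preccurlyeq1$ translates of $\cK_2-\cK_2$, and also by $\preccurlyeq1$ translates of $\cK_3-\cK_3$. Intersect $\cK_1$ with a popular pair of translates and subtract one element. This gives $\succcurlyeq M$ integers $k$ with
\[
\|d_i^2k\|_\Omega\preccurlyeq1/\Delta\qquad(i=1,2,3).
\]
Squaring \eqref{rel} gives $2xyd_1d_2=z^2d_3^2-x^2d_1^2-y^2d_2^2$. Hence $\|2xyd_1d_2k\|_\Omega\preccurlyeq1/\Delta$ for $\succcurlyeq D^2M$ triples $(d_1,d_2,k)$ with $k\ne0$. By the divisor bound, these give $\succcurlyeq D^2M=H/\Delta$ distinct integers.
\end{proof}

\subsection{Conclusion}
By Lemma~\ref{polar} there is $C=C(\eps)$ such that $\eta=K^C/\Delta$ satisfies
\[
|\cB(\eta)|\ge K^{-C}H/\Delta.
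\]
As $\delta$ is small in terms of $\eps$, Lemma~\ref{lattice}(b) applies. Its second alternative would give $|\cB(1/L)|\succcurlyeq\Delta H$, contradicting \eqref{G}. So some $q_0\ge1$ has $\|q_0\|_\Omega\preccurlyeq1/H$. In particular
\[
q_0\le N^{1-\kappa+\eps/2},\qquad\|q_0\alpha\|\le N^{-\kappa+\eps/2}\quad\text{for all }\alpha\in\Omega.
\]
Decompose $f$ by Lemma~\ref{dec}. Lemma~\ref{typeI} for the type I terms and Lemma~\ref{rankone} for the type II terms give
\[
\int d\sigma_\phi\le\frac1N\int_{\Omega\cap\fm}|\wh f|^2\Theta\,d\alpha\ll N^{-c}.
\]
This is impossible, because $\phi$ is a cutoff. Key Proposition~\ref{KP2} follows, and with it Theorems~\ref{T1} and~\ref{T2}. \qed

\end{document}
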